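\documentclass{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=green,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\Xdm}{(\X,\sfd,\mm)}
\renewcommand{\d}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\LIP}{\mathrm{LIP}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\eucl}{{\sf Eucl}}
\newcommand{\Sob}{{\sf Sob}}
\newcommand{\Iso}{{\sf Cap}}
\newcommand{\sT}{{\sf T}}
\newcommand{\sP}{{\sf P}}
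\newcommand{\sV}{{\sf V}}
\newcommand{\sR}{{\sf R}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fr}{\hfill$\blacksquare$}

\title[Attainment of the best Sobolev constant]{Attainment of the best Sobolev constant on compact spaces with lower Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the compact $\RCD(K,N)$ spaces, $N>2$, on which the critical Sobolev inequality holds with its first best constant. This answers a question of Nobili and Violo. Consider a cone whose density is the least density of the space. For $N>4$ the constant is attained if and only if small sets satisfy the isoperimetric inequality of this cone up to an error of second order. For every $N>2$ it is attained if and only if the isocapacitary inequality of the cone holds, with a zero-order term added to the energy.

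Both criteria come from a converse to symmetrization. Under a lower Ricci bound, an $L^p$-Sobolev inequality with $1<p\le2$ implies an isoperimetric inequality with no loss in the leading constant and with a uniform remainder. As applications we estimate the second best constant from both sides and decide when the Yamabe functional lies below its concentration threshold for every bounded potential.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a closed $n$-dimensional Riemannian manifold, for $p\in(1,n)$ and $p^*=pn/(n-p)$, the critical Sobolev inequality has the form
\begin{equation}\label{eq:AB}
\|u\|_{L^{p^*}}^p\le A\||Du|\|_{L^p}^p+B\|u\|_{L^p}^p .
\end{equation}
The \emph{first best constant} $\alpha_p$ is the infimum of the numbers $A$ for which \eqref{eq:AB} holds with some $B$. It is \emph{attained} if \eqref{eq:AB} holds with $A=\alpha_p$ and some $B<\infty$. Aubin \cite{Aubin} proved that $\alpha_p=\eucl(n,p)^p$, where $\eucl(n,p)$ is the sharp Euclidean constant, and conjectured that $\alpha_p$ is attained when $p\le 2$. The conjecture was proved by Hebey and Vaugon \cite{HV} for $p=2$, and by Druet \cite{Druet99} and Aubin and Li \cite{AL} for $p<2$. Attainment can fail for $p>2$ \cite{Druet98}. See \cite{Hebey} for an account of this subject, known as the $AB$-program.

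Nobili and Violo \cite[Theorem 1.4]{NV} computed the first best constant of a compact metric measure space $\Xdm$ satisfying the condition $\mathrm{CD}(K,N)$:
\begin{equation}\label{eq:NV}
\alpha_p(\X)=\frac{\eucl(N,p)^p}{\min_\X\theta_N^{p/N}},\qquad \theta_N(x):=\lim_{r\to0}\frac{\mm(B_r(x))}{\omega_Nr^N}\in(0,\infty].
\end{equation}
Here $N$ is real, $p^*=pN/(N-p)$ and $\omega_N=\pi^{N/2}/\Gamma(N/2+1)$. At the end of \cite[Section 1.1]{NV} they ask whether $\alpha_2(\X)$ is attained on such spaces, or on $\RCD(K,N)$ spaces, whenever it is positive.

They expected a negative answer, and one can be read off from the work of Adimurthi and Mancini \cite{AM} and Wang \cite{Wang} on the critical Neumann problem: $\alpha_2$ is not attained on a Euclidean ball. The real problem is therefore to find the property of $\X$ that decides attainment. The smooth theory points to an upper bound on the scalar curvature \cite[Proposition 5.1]{Hebey} and, in dimension three, to a mass \cite{Druet3d}. Neither quantity is available at a singular point, and the blow-up arguments of \cite{HV,Druet99,AL} use the smoothness of the metric. In this note we solve the problem for all compact $\RCD(K,N)$ spaces with $N>2$, collapsed or not.

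\subsection{Attainment of the first best constant}
From now on $N\in(2,\infty)$ and $p\in(1,2]$. We compare $\X$ with a cone of density $\theta\in(0,\infty)$ in three ways. Given $b>0$, we say that $\Sob_p(\theta,b)$ holds if
\[
\|u\|_{L^{p^*}(\mm)}^p\le \frac{\eucl(N,p)^p}{\theta^{p/N}}\int |Du|^p+b^p|u|^p\,\d\mm,\qquad\forall u\in\LIP(\X).
\]
We say that the isocapacitary inequality $\Iso(\theta,b)$ holds if
\[
N(N-2)(\theta\omega_N)^{\frac2N}\,\mm(\{u\ge1\})^{1-\frac2N}\le\int|Du|^2+b^2u^2\,\d\mm,\qquad\forall u\in\LIP(\X).
\]
Finally, the \emph{isoperimetric deficit} $\delta_\theta(r)\in[0,1]$ is the least $\delta\ge0$ such that
\[
\Per(E)\ge(1-\delta)\,N(\theta\omega_N)^{\frac1N}\mm(E)^{1-\frac1N}\qquad\text{for all Borel $E$ with }\mm(E)\le\theta\omega_Nr^N .
\]
It is a non-decreasing function of $r$. In all three inequalities the constant is the one given by balls, or radial functions, centered at the tip of the cone.

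\begin{theorem}[Attainment of $\alpha_2$]\label{thm:main}
Let $\Xdm$ be a compact $\RCD(K,N)$ space, $N\in(2,\infty)$, with $\theta:=\min_\X\theta_N<\infty$.
\begin{itemize}
\item[$(i)$] The constant $\alpha_2(\X)$ is attained if and only if $\Iso(\theta,b)$ holds for some $b>0$.
\item[$(ii)$] If $N>4$, it is attained if and only if $\delta_\theta(r)=O(r^2)$ as $r\to0$.
\item[$(iii)$] If $N=4$, attainment implies $\delta_\theta(r)=O(r^2\log\frac1r)$ and is implied by $\int_r^1\delta_\theta(s)s^{-3}\,\d s=O(\log\frac1r)$.
\item[$(iv)$] If $N<4$, attainment implies $\delta_\theta(r)=O(r^{N-2})$ and is implied by $\int_0^1\delta_\theta(s)s^{1-N}\,\d s<\infty$.
\end{itemize}
\end{theorem}

On a closed smooth manifold the limit of $\delta_1(r)/r^2$ is a dimensional multiple of the positive part of the maximum of the scalar curvature \cite{DruetIso}. So $(ii)$ can be read as an upper scalar curvature bound near the points of least density. In low dimension the deficits at different scales add up, as they do in a mass, and capacity records their sum. The necessary condition in $(iv)$ is not sufficient (Proposition \ref{prop:examples}).

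\begin{theorem}[Attainment of $\alpha_p$]\label{thm:p}
Let $\X$ and $\theta$ be as in Theorem \ref{thm:main}, and let $p\in(1,2]$ satisfy $p^2<N$. Then $\alpha_p(\X)$ is attained if and only if $\delta_\theta(r)=O(r^p)$ as $r\to0$. In that case $\alpha_q(\X)$ is attained for every $q\in(1,p]$.
\end{theorem}

\subsection{From Sobolev to isoperimetric inequalities}
The criteria above follow from two uniform statements, in which $\theta$ is arbitrary. Set $\sigma:=\frac{N-p}{p-1}$ and, for $t\in(0,1]$,
\[
\eta(t):=\begin{cases}t^p&\text{if }N>p^2,\\ t^p\log(e/t)&\text{if }N=p^2,\\ t^{\sigma}&\text{if }N<p^2.\end{cases}
\]

\begin{theorem}[Sobolev and isoperimetric inequalities]\label{thm:iso}
There is $C=C(N,p)$ such that the following holds for all $\theta,b>0$ and every compact $\RCD(-(N-1)b^2,N)$ space.
\begin{itemize}
\item[$(i)$] If $\Sob_p(\theta,b)$ holds, then $\delta_\theta(r)\le C\eta(br)$ for all $r\in(0,1/b]$.
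\item[$(ii)$] If $\delta_\theta(r)\le(br)^p$ for all $r>0$, then $\Sob_p(\theta,Cb)$ holds.
\end{itemize}
\end{theorem}

\begin{theorem}[Sobolev and isocapacitary inequalities]\label{thm:cap}
There is $C=C(N)$ such that the following holds for all $\theta,b>0$ and every compact $\RCD(-(N-1)b^2,N)$ space.
\begin{itemize}
\item[$(i)$] $\Sob_2(\theta,b)$ implies $\Iso(\theta,Cb)$.
\item[$(ii)$] $\Iso(\theta,b)$ implies $\Sob_2(\theta,Cb)$.
\end{itemize}
\end{theorem}

The main point is part $(i)$ of each theorem, with the \emph{same} $\theta$ in the hypothesis and in the conclusion. Buser \cite{Buser}, Ledoux \cite{Ledoux94} and E.~Milman \cite{Milman} showed that functional inequalities imply isoperimetric ones under a lower Ricci bound. Their arguments lose a multiplicative constant, and any such loss makes the conclusion useless for the attainment problem. A lossless implication is known on non-compact manifolds when $K=0$ and $b=0$. There a Sobolev inequality bounds the asymptotic volume ratio from below \cite{Ledoux99,Xia}, and this ratio determines the isoperimetric and isocapacitary constants \cite{BK,GV}. That route passes through infinity and is not available for $b>0$.

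Parts $(ii)$ go in the classical direction. They follow from symmetrization and from Maz'ya's capacity method \cite{Mazya}, once the lower-order terms are handled. Morpurgo, Nardulli and Qin \cite{MNQ} recently derived the optimal Sobolev inequality, with the norms raised to the first power, from a first-order bound on the isoperimetric profile of a manifold. Theorem \ref{thm:iso}$(ii)$ is a statement of the same kind for \eqref{eq:AB}.

\subsection{Additional results and application to the Yamabe equation}
For $N>p^2$, Theorem \ref{thm:iso} determines the second best constant up to a factor depending only on $N$ and $p$.

\begin{corollary}[Second best constant]\label{cor:B}
Let $\X$ be a compact $\RCD(-(N-1)k^2,N)$ space, $k\ge0$, with $N>p^2$, and let $\theta>0$. Let $b_p\in[0,\infty]$ be the infimum of the $b$ for which $\Sob_p(\theta,b)$ holds. Then, with $C=C(N,p)$,
\[
C^{-1}b_p^p\le\sup_{r>0}\frac{\delta_\theta(r)}{r^p}\le C\,(b_p^p+k^p).
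\]
\end{corollary}

For $V\in L^\infty(\mm)$ let $\lambda_V(\X)$ be the infimum of $\int|Du|^2+Vu^2\,\d\mm$ under the constraint $\|u\|_{L^{2^*}}=1$. By \cite[Theorem 8.2]{NV}, if $\lambda_V(\X)<\alpha_2(\X)^{-1}$ there is a non-negative minimizer, and it solves $-\Delta u+Vu=\lambda_V(\X)u^{2^*-1}$.

\begin{corollary}[Yamabe equation]\label{cor:yamabe}
Let $\X$ and $\theta$ be as in Theorem \ref{thm:main}. The strict inequality $\lambda_V(\X)<\alpha_2(\X)^{-1}$ holds for every $V\in L^\infty(\mm)$ if and only if $\Iso(\theta,b)$ fails for every $b$. For $N>4$ this happens if and only if $\limsup_{r\to0}\delta_\theta(r)/r^2=\infty$.
\end{corollary}

\begin{remark}
Let $(M^n,g)$, $n\ge5$, be closed, and suppose that $g$ minimizes the Yamabe functional in its conformal class and has scalar curvature $n(n-1)$. Then $\Sob_2(\theta,b)$ holds with $\theta={\rm Vol}(M)/{\rm Vol}(\mathbb S^n)$ and $b^2=n(n-2)/4$. If ${\rm Ric}\ge-(n-1)k^2$, we obtain $\delta_\theta(r)\le C(n)(1+k^2)r^2$ for all $r$. This is the L\'evy--Gromov inequality up to a second-order error, with no positivity assumed of the Ricci curvature.\fr
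\end{remark}

\begin{remark}
We do not treat $p>2$ or non-compact spaces. We also do not treat $\mathrm{CD}(K,N)$ spaces that are not $\RCD$, because our proof of necessity uses the Bochner inequality. For $N\le4$ the exact criterion is the capacitary one, and we do not know a purely isoperimetric equivalent.\fr
\end{remark}

\subsection{Proof-outline}
Suppose that a set $E$ has too small a perimeter, or too small a capacity. We want a function that violates the Sobolev inequality. The natural candidate is a bubble composed with the distance from $E$. This fails, because nothing is known about the inside of $E$ or about the shape of its boundary.

We first improve $E$. We choose a nonlinearity $f$ for which $\Delta w+f(w)=0$ approximates a Bernoulli free boundary problem and has a decreasing solution $W$ on a one-dimensional model. A minimization in the style of Berestycki and Lions \cite{BL}, with a competitor built from $E$, gives a solution $w$ on $\X$ whose action is below that of the model.

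The Bochner inequality then shows that $\rho:=W^{-1}(w)$ is $1$-Lipschitz. Gradient comparisons of this type go back to Modica \cite{Modica}, Kr\"oger \cite{Kroger} and Bakry and Qian \cite{BQ}; see also \cite{Colding} and the recent \cite{EGM,Sun}. It follows that the flux of $\rho$, divided by the model density, first increases and then decreases. This plays the role of the Laplacian comparison for the distance from an isoperimetric set \cite{APPS}. It needs no non-collapsing assumption, and it also works for capacity.

Finally we test the Sobolev inequality with a bubble composed with $\rho$. Flux missing on the inside spoils the test function, but it also raises the action of $w$. If the bubble is wider than $E$ by a large fixed factor, the second effect dominates. This is why nothing is lost in the leading constant.

\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec:prel} contains the preliminaries. In Section \ref{sec:suff} we prove the sufficient conditions. The models are built in Section \ref{sec:model}, and the main estimate is proved in Section \ref{sec:key}. In Section \ref{sec:nec} we deduce the necessary conditions. Section \ref{sec:final} completes the proofs and gives examples.

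\section{Preliminaries}\label{sec:prel}

\subsection{Basic notations}
The letters $c,C$ denote positive constants depending only on $N$ and $p$, unless a further dependence is shown. The same applies to $O(\cdot)$. We write $a\simeq a'$ for $ca\le a'\le Ca$. Measures have full support.

Dividing $\mm$ by $N\omega_N\theta$, we assume until Section \ref{sec:final} that $\theta=1/(N\omega_N)$, and we write $\delta=\delta_\theta$. Define $r(E)$ by $\mm(E)=r(E)^N/N$ and set $S:=\eucl(N,p)^{-p}(N\omega_N)^{-p/N}$. Then $\Per(E)\ge(1-\delta(r(E)))\,r(E)^{N-1}$, and $\Sob_p(\theta,b)$ and $\Iso(\theta,b)$ become
\begin{align}
S\|u\|_{L^{p^*}}^p&\le\int|Du|^p+b^p|u|^p\,\d\mm,\label{eq:S}\\
(N-2)\,r(\{u\ge1\})^{N-2}&\le\int|Du|^2+b^2u^2\,\d\mm.\label{eq:C}
\end{align}
Passing to $(\X,t\sfd,t^N\mm)$ replaces $b$, $K$, $r(E)$ by $b/t$, $K/t^2$, $t\,r(E)$.

The inequality of Bliss \cite{Bliss} states that
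\begin{equation}\label{eq:bliss}
S\Big(\int_0^\infty|v|^{p^*}r^{N-1}\d r\Big)^{p/p^*}\le\int_0^\infty|v'|^pr^{N-1}\d r
\end{equation}
for locally absolutely continuous $v$ vanishing at infinity. Equality holds for $U_\ell(r):=\ell^{1-N/p}U_1(r/\ell)$, $\ell>0$, where $U_1$ is a multiple of $(1+r^{p/(p-1)})^{1-N/p}$. We choose the multiple so that
\begin{equation}\label{eq:bubble}
(r^{N-1}|U_\ell'|^{p-1})'=r^{N-1}U_\ell^{p^*-1},\qquad\int_0^\infty U_\ell^{p^*}r^{N-1}\d r=S^{N/p}.
\end{equation}
At infinity $U_\ell$ decays like $r^{-\sigma}$. The function $\eta$ is increasing, $\eta(At)\le A^p\eta(t)$ for $1\le A\le1/t$, and, since $p\le2$,
\begin{equation}\label{eq:eta}
t^2+t^\sigma+t^2\int_1^{1/t}r^{1-\sigma}\d r\le C\eta(t),\qquad t^p\int_1^{2/t}r^{p-1-\sigma}\d r\simeq\eta(t).
\end{equation}

\subsection{Calculus on $\RCD$ spaces}
A compact $\RCD(K,N)$ space is geodesic. It is doubling and supports a weak $(1,1)$-Poincar\'e inequality \cite{Rajala}, with constants depending only on $N$ at scales below $|K|^{-1/2}$. The minimal weak upper gradient $|Du|$ does not depend on the exponent, Lipschitz functions are dense in the Sobolev spaces, and $W^{1,2}$ embeds compactly in $L^2$. A Sobolev function with $|Du|\le1$ has a $1$-Lipschitz representative. We refer to \cite{AGS} and \cite[Section 2]{NV}. We also need the following four facts.

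\begin{itemize}
\item[(F1)] For $u\in W^{1,2}(\X)$ and $s<t$ we have $\int_s^t\Per(\{u>\tau\})\,\d\tau\le\int_{\{s<u<t\}}|Du|\,\d\mm$, by the coarea formula \cite{Miranda}.
\item[(F2)] If $\Per(E)<\infty$, there are closed sets $E_j\to E$ in measure with $\mathcal M_+(E_j)\to\Per(E)$ \cite[Lemma 2.1 and Theorem 3.6]{ADG}. Here $\mathcal M_+(E):=\limsup_{s\to0}\mm(\{0<\sfd(\cdot,E)<s\})/s$ for closed $E$.
\item[(F3)] If $w$ and $\Delta w$ are bounded, then $w$ is Lipschitz. If moreover $w\ge0$, $w\not\equiv0$ and $\Delta w\le Aw$ for some $A>0$, then $\min w>0$. To see this, write $w=\int_0^\infty e^{-At}P_t(Aw-\Delta w)\,\d t$, where $P_t$ is the heat flow. Then use the $L^\infty$-to-Lipschitz estimate \cite{AGS} and the lower bound for the heat kernel \cite{JLZ}.
\item[(F4)] If $v$ is Lipschitz and $\Delta v\in W^{1,2}\cap L^\infty$, then $|Dv|^2\in W^{1,2}$ \cite{Savare}, and the Bochner inequality \cite{EKS}
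\[
\Gamma_2(v):=\tfrac12\Delta|Dv|^2-\la\nabla v,\nabla\Delta v\ra\ge K|Dv|^2+\tfrac1N(\Delta v)^2
\]
holds when tested against non-negative functions in $W^{1,2}$.
\end{itemize}

\subsection{Rearrangements and rough estimates}
For $u\ge0$ let $u^*(r):=\inf\{\tau\ge0:\mm(\{u>\tau\})\le r^N/N\}$. With respect to $r^{N-1}\d r$ on $(0,r(\X))$, it has the same distribution as $u$. The next lemma is a standard form of the P\'olya--Szeg\H{o} inequality (compare \cite{NV2}).

\begin{lemma}\label{lem:PS}
Let $u\ge0$ be Lipschitz and let $\delta(\varrho)<1$. Then $u^*$ is locally Lipschitz on $(0,\varrho]$ and
\[
\int_0^\varrho(1-\delta)^p|(u^*)'|^pr^{N-1}\d r\le\int|Du|^p\,\d\mm .
\]
\end{lemma}
\begin{proof}
Let $0<r_1<r_2\le\varrho$, $s=u^*(r_2)$ and $t=u^*(r_1)$. For $\tau\in(s,t)$ we have $r_1\le r(\{u>\tau\})\le r_2$. Also $\mm(\{s<u<t\})\le(r_2^N-r_1^N)/N$. By (F1) and H\"older's inequality,
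\[
(1-\delta(r_2))\,r_1^{N-1}(t-s)\le\Big(\int_{\{s<u<t\}}|Du|^p\,\d\mm\Big)^{1/p}\Big(\frac{r_2^N-r_1^N}N\Big)^{1-1/p}.
\]
This gives the Lipschitz bound. It also shows that the integrand in the statement is a.e.\ at most the derivative of the non-decreasing function $r\mapsto\int_{\{u>u^*(r)\}}|Du|^p\,\d\mm$.
\end{proof}

\begin{lemma}\label{lem:rough}
Let $\X$ be a compact $\RCD(-(N-1)b^2,N)$ space satisfying \eqref{eq:S}. Then $\mm(\X)\ge cb^{-N}$, and $\Per(E)\ge c\,\mm(E)^{1-1/N}$ whenever $\mm(E)\le cb^{-N}$.
\end{lemma}
\begin{proof}
Test \eqref{eq:S} with $(\varrho-\sfd(x,\cdot))_+$ and use doubling. This gives $\mm(B_\varrho(x))\ge c\varrho^N$ for $\varrho\le1/b$. If $\mm(E)\le cb^{-N}$, take $\varrho=C\,\mm(E)^{1/N}\le1/b$, so that every ball of radius $\varrho$ has measure at least $2\mm(E)$. Cover $\X$ by such balls $B_i$, in such a way that the balls $2B_i$ have bounded overlap. The Poincar\'e inequality gives $\mm(E\cap B_i)\le C\varrho\,\Per(E,2B_i)$, and we sum over $i$.
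\end{proof}

\section{Sufficient conditions for the Sobolev inequality}\label{sec:suff}

\subsection{From isoperimetry to Sobolev}
\begin{proof}[Proof of Theorem \ref{thm:iso}$(ii)$]
By scaling we may take $b=1$. Let $u\ge0$ be Lipschitz with $\|u\|_{L^{p^*}}=1$. Set $\zeta(r):=(1-2r^p)_+$ and $v:=\zeta u^*$. On $\{\zeta>0\}$ we have $\zeta\le(1-r^p)^2$. The convexity inequality $(x+x')^p\le\lambda^{1-p}x^p+(1-\lambda)^{1-p}(x')^p$ with $\lambda=1-r^p$ then gives
\[
|v'|^p\le(1-r^p)^p|(u^*)'|^p+(2p)^p(u^*)^p .
\]
So Lemma \ref{lem:PS} yields $\int|v'|^pr^{N-1}\d r\le\int|Du|^p+(2p)^pu^p\,\d\mm$.

Next, $r^N(u^*)^{p^*}\le N$, that is, $r^p(u^*)^{p^*-p}\le N^{p/N}$. Therefore
\[
\int v^{p^*}r^{N-1}\d r\ge1-2p^*\int r^p(u^*)^{p^*}r^{N-1}\d r\ge1-C\int u^p\,\d\mm .
\]
Now \eqref{eq:bliss} gives $S(1-C\int u^p\,\d\mm)\le\int|Du|^p+(2p)^pu^p\,\d\mm$, which is the claim.
\end{proof}

\subsection{From capacity to Sobolev}
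\begin{proof}[Proof of Theorem \ref{thm:cap}$(ii)$]
Take $b=1$. Let $u\ge0$ be Lipschitz with $\|u\|_{L^{2^*}}=1$. We may assume that $u$ is not constant, by density. Let $[t_0,t_1]$ be its range and set $r_t:=r(\{u\ge t\})$. Write $u_\sharp(|Du|^2\mm)=F\,\d t$; this measure is absolutely continuous by locality. For $\eps>0$ consider the Hilbert space of those $g\in H^1(t_0,t_1)$ for which
\[
\cE(g):=\int_{t_0}^{t_1}(g')^2(F+\eps)\,\d t+\int g(u)^2\,\d\mm<\infty .
\]
Lipschitz functions are dense in it, and point evaluations are continuous. Let $G(t,t')$ be its reproducing kernel. The function $G(t,\cdot)/G(t,t)$ is the unique minimizer of $\cE$ under the constraint $g(t)=1$, and the minimum is $1/G(t,t)$. Truncation does not increase $\cE$, so $G(t,t')\le G(t,t)$.

For Lipschitz $g$ with $g(t)=1$, apply \eqref{eq:C} to $g(\min\{u,t\})$. This gives $\cE(g)+r_t^N/N\ge(N-2)r_t^{N-2}$. Setting
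\[
\psi(r):=\frac{r^{2-N}}{N-2},\qquad\zeta(r):=\Big(1-\frac{r^2}{N(N-2)}\Big)_+,
\]
we conclude that $\zeta(r_t)G(t,t)\le\psi(r_t)$. Hence $\zeta(r_t)\zeta(r_{t'})G(t,t')\le\psi(\max\{r_t,r_{t'}\})$.

Apply the Cauchy--Schwarz inequality to the function $g(t)=t$ and the functional $g\mapsto\int g(u)u^{2^*-1}\zeta(r_u)\,\d\mm$. Since $r_{u^*(r)}\ge r$ and $\psi$ is decreasing, we get
\[
\Big(\int u^{2^*}\zeta(r_u)\,\d\mm\Big)^2\le\cE({\rm id})\iint\psi(\max\{r,s\})\,\big(u^*(r)u^*(s)\big)^{2^*-1}(rs)^{N-1}\d r\,\d s\le\frac{\cE({\rm id})}S .
\]
The last step is the dual form of \eqref{eq:bliss}, because $\psi(\max\{r,s\})$ is the Green function of the radial Laplacian. By Chebyshev's inequality $r_u^2u^{2^*-2}\le N^{2/N}$. So the integral on the left is at least $1-C\int u^2\,\d\mm$. Letting $\eps\to0$ we obtain $S(1-2C\int u^2\,\d\mm)\le\int|Du|^2+u^2\,\d\mm$.
\end{proof}

\subsection{From isoperimetry to capacity}
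\begin{lemma}\label{lem:calib}
Let $M>0$, $\varrho=M^{-1/2}$, $0<r_0<\varrho$ and $j_0=(N-2)r_0^{N-2}$. Let $d$ be a measurable function with $0\le d\le1/2$, and let $\psi$ be Lipschitz on $[r_0,\varrho]$ with $\psi(r_0)\ge1$. Then
\[
\int_{r_0}^\varrho\big((1-d)^2(\psi')^2+8M\psi^2\big)r^{N-1}\d r\ge j_0(1-2Mr_0^2)+j_0^2\Big(\frac{\varrho^{2-N}}{N-2}+\int_{r_0}^\varrho\Big(\frac M2r^2-6d\Big)r^{1-N}\d r\Big).
\]
\end{lemma}
\begin{proof}
Let $j(r):=j_0(1-Mr^2)$. By Young's inequality, the integrand on the left, including its weight, is at least
\[
-2(\psi j)'-\Big(\frac{j^2}{(1-d)^2}+\frac{(j')^2}{8M}\Big)r^{1-N}\ge-2(\psi j)'-j_0^2\Big(1-\frac M2r^2+6d\Big)r^{1-N}.
\]
Here we used $(1-d)^{-2}\le1+6d$ and $(1-Mr^2)^2\le1-Mr^2$. It remains to integrate.
\end{proof}

\begin{proposition}\label{prop:dini}
Suppose that $\int_r^1\delta(s)s^{1-N}\d s\le A\int_r^1s^{3-N}\d s$ for some $A$ and all small $r$. Then \eqref{eq:C} holds for some $b$.
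\end{proposition}
\begin{proof}
We have $r^{N-2}\int_r^1s^{3-N}\d s\to0$ as $r\to0$. Since $\delta$ is monotone, it follows that $\delta(0^+)=0$. So we can take $M\ge12A$ so large that $\varrho=M^{-1/2}$ satisfies $\delta(\varrho)\le1/2$ and $6A\int_\varrho^1s^{3-N}\d s\le\varrho^{2-N}/(N-2)$, and that the hypothesis holds for $r\le\varrho$. With $d=\delta$, the factor multiplying $j_0^2$ in Lemma \ref{lem:calib} is then non-negative.

Let $b^2:=(8+2N(N-2))M$. Let $u\ge0$ be Lipschitz and $r_0:=r(\{u\ge1\})>0$. The integral of $b^2u^2$ over $\{u\ge1\}$ is at least $2Mr_0^2j_0$. If $r_0\ge\varrho$, this already proves \eqref{eq:C}. If $r_0<\varrho$, Lemmas \ref{lem:PS} and \ref{lem:calib} with $\psi=u^*$ give the remaining contribution $j_0(1-2Mr_0^2)$.
\end{proof}

\section{One-dimensional models}\label{sec:model}

\subsection{The exterior problem}
Fix $k\in(0,1/2]$ and $\kappa>0$. Set $s_k(\rho):=\sinh(k\rho)/k$, $h:=s_k^{N-1}$ and $H:=h'/h$. For $0<\rho\le1/k$,
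\[
1\le h(\rho)\rho^{1-N}\le1+Ck^2\rho^2,\qquad0\le H(\rho)-\frac{N-1}\rho\le Ck^2\rho .
\]
Let $W$ minimize $\int_1^\infty((\psi')^2+\kappa^2\psi^2)h\,\d\rho$ under the constraint $\psi(1)=1$. It is positive, it decreases to zero, and it solves $W''+HW'=\kappa^2W$. Define
\begin{equation}\label{eq:const}
z:=-\frac{W'}W,\qquad\lambda:=z(1),\qquad\Lambda:=\frac{\lambda^2-\kappa^2}2,\qquad J:=\frac{h(1)\lambda}2-\Lambda\int_0^1s_k^{N-1}\,\d\rho .
\end{equation}
The minimum of the problem is $h(1)\lambda$. The number $J$ is the action of the unit ball in the model Bernoulli problem.

\begin{lemma}\label{lem:ext}
The function $z$ is non-increasing, $\kappa\le z\le\kappa+H$, and $\Lambda>0$. Moreover:
\begin{itemize}
\item[$(a)$] If $\kappa\ge1$, then $\Lambda=\frac\kappa2H(1)+O(1)$ and $J=\frac\kappa2(\frac1N+O(k^2))+O(1)$.
\item[$(b)$] If $p=2$ and $k\le\kappa\le c$, then $\lambda=(N-2)(1+\xi)$ with $c\eta(\kappa)-C\kappa^2\le\xi\le C\eta(\kappa)$, and
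\[
\Lambda=\frac{(N-2)^2}2\big(1+2\xi+O(\xi^2+\kappa^2)\big),\qquad J=\frac{N-2}N\Big(1+\frac{4-N}2\xi+O(\xi^2+\kappa^2)\Big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
We have $z'=z^2-Hz-\kappa^2$. The positive root $z_+$ of the right-hand side is decreasing in $\rho$ and at most $\kappa+H$. If $z>z_+$ somewhere, then $z$ blows up. If $z<\kappa$ somewhere, then $z$ becomes negative. Both are impossible, and the assertions about $z$ follow. Integrating $((W')^2-\kappa^2W^2)'=-2H(W')^2$ gives $\Lambda=\int_1^\infty H(W')^2\,\d\rho>0$.

For $(a)$, we have $z=\kappa+O(1)$. Hence $\int_1^\infty(W')^2=\kappa/2+O(1)$ and $\int_1^\infty(\rho-1)(W')^2=O(1)$. Since $H'$ is bounded on $[1,\infty)$, the expansions follow.

For $(b)$, the competitor $(\rho^{2-N}-\kappa^{N-2})_+/(1-\kappa^{N-2})$ and \eqref{eq:eta} give $h(1)\lambda\le N-2+C\eta(\kappa)$. Lemma \ref{lem:calib} with $d=0$, $r_0=1$ and $M=\kappa^2/8$ gives $h(1)\lambda\ge N-2-C\kappa^2+c\eta(\kappa)$. These are the bounds on $\xi$. The expansions follow from \eqref{eq:const}.
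\end{proof}

\subsection{Regularization}\label{sec:reg}
We extend the model to the whole line, using a small parameter $\eps$. The symbol $o(1)$ always refers to $\eps\to0$, with $k$, $\kappa$ and all other data fixed.

The functions $s_k$ and $\eps e^{-k\rho}$ solve $y''=k^2y$ and cross in $(\eps/2,\eps)$. Convolve their maximum with a non-negative even kernel supported in $(-\eps/2,\eps/2)$, normalized so as to preserve $e^{\pm k\rho}$. We obtain a smooth positive function $y$ with
\begin{equation}\label{eq:y}
y''\ge k^2y,\qquad y\ge s_k,\qquad y=s_k\ \text{ on }[2\eps,\infty),\qquad y=\eps e^{-k\rho}\ \text{ on }(-\infty,0].
\end{equation}
On $[0,2\eps]$ we have $y\simeq\eps$ and $|y'|\le C$. From now on $h:=y^{N-1}$ and $H:=h'/h$. These agree with the previous functions on $[2\eps,\infty)$.

Let $I:=(1-\eps^2,1)$. By Lemma \ref{lem:ext} there is a smooth function $\chi$ on $\R$ such that
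\begin{equation}\label{eq:chi}
y^2\chi\ \text{is non-increasing},\qquad y^2\chi=\frac{e^{-2k\rho}}\eps\ \text{ on }(-\infty,1-\eps^2],\qquad\chi=-\frac{\kappa^2}z\ \text{ on }[1,\infty).
\end{equation}
Let $\rho_0\in I$ be a zero of $\chi$. Extend $W$ to $\R$ by the equation
\begin{equation}\label{eq:W}
W''+HW'=\chi W',
\end{equation}
which already holds on $[1,\infty)$. Then $W'<0$ everywhere.

\begin{lemma}\label{lem:f}
The limit $\bar w:=W(-\infty)$ is finite and equals $1+o(1)$. Define $f$ on $(0,\bar w)$ by $f(W)=-\chi W'$, and set $f=0$ elsewhere. Then $f$ is Lipschitz on $\R$ and smooth on $(0,\bar w)$. Its primitive $\cF(s):=\int_0^sf$ satisfies
\begin{gather*}
\cF(s)=-\tfrac12\kappa^2s^2\ \text{ on }[0,1],\qquad\cF=-\tfrac12\kappa^2+o(1)\ \text{ on }W(I),\\
-\tfrac12\kappa^2-o(1)\le\cF\le\cF(\bar w)=\Lambda+o(1)\ \text{ on }[1,\bar w].
\end{gather*}
\end{lemma}
\begin{proof}
On $[0,1]$ we have $f(s)=-\kappa^2s$. For $\rho\le1$ we have $\cF(W(\rho))=-\kappa^2/2+\int_\rho^1\chi(W')^2$. Since $\int_I|\chi|=o(1)$, on $I$ we get $W'=-\lambda+o(1)$, $W=1+o(1)$ and $\cF(W)=-\kappa^2/2+o(1)$.

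On $(-\infty,1-\eps^2]$ we have $\chi\ge c/\eps$ and $|H|\le C\eps\chi$. So $W''/W'=(1+o(1))\chi$ there. It follows that $\bar w=1+o(1)$, that $\cF$ is increasing on the corresponding range of values, and that
\[
\int_{-\infty}^{1-\eps^2}\chi(W')^2=(1+o(1))\int_{-\infty}^{1-\eps^2}W''W'=\frac{\lambda^2}2+o(1).
\]
Finally, $\chi$ and $H$ are constant on $(-\infty,0]$. So near $\bar w$, from the left, $f(s)$ is a multiple of $\bar w-s$.
\end{proof}

\section{Comparison with the models}\label{sec:key}

\subsection{Gradient comparison}
\begin{proposition}\label{prop:grad}
Let $\Xdm$ be a compact $\RCD(-(N-1)k^2,N)$ space. Let $w\in W^{1,2}(\X)$ be a non-constant solution of $-\Delta w=f(w)$ with $0\le w\le\bar w$. Then $0<w<\bar w$, and $\rho:=W^{-1}(w)$ is $1$-Lipschitz. Moreover, set $\mu:=\rho_\sharp\mm$ and $\mu_0:=\rho_\sharp((1-|D\rho|^2)\mm)\ge0$. Then there is a compactly supported $BV$ function $\vartheta\ge0$ such that
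\begin{equation}\label{eq:flux}
\rho_\sharp(|D\rho|^2\mm)=\vartheta h\,\d\rho,\qquad\mu=\vartheta h\,\d\rho+\mu_0,\qquad h\,\d\vartheta=\chi\,\mu_0 .
\end{equation}
In particular, $\vartheta$ is non-decreasing on $(-\infty,\rho_0]$ and non-increasing on $[\rho_0,\infty)$.
\end{proposition}
\begin{proof}
Apply (F3) to $w$ and to $\bar w-w$. It shows that $w$ is Lipschitz, with values in a compact subset of $(0,\bar w)$. By (F4), $\rho$ is Lipschitz and $Q:=|D\rho|^2$ belongs to $W^{1,2}\cap L^\infty$. Set
\[
q:=Q-1,\qquad a:=y'/y,\qquad\beta:=W''/W'=\chi-(N-1)a,\qquad K:=-(N-1)k^2 .
\]
Functions of one variable are evaluated at $\rho$. The equation for $w$ and \eqref{eq:W} give
\begin{equation}\label{eq:laprho}
\Delta\rho=H-\beta q=HQ+\chi(1-Q).
\end{equation}

Let $v:=Y(\rho)$, where $Y'=y$. Then $\Delta v=y(\Delta\rho+aQ)\in W^{1,2}\cap L^\infty$. The chain and Leibniz rules give, in the weak sense,
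\[
\Gamma_2(v)=y^2\big(\Gamma_2(\rho)+a\la\nabla\rho,\nabla Q\ra+a^2Q^2\big).
\]
Apply (F4) to $v$, and use $x^2/N\ge2aQx-Na^2Q^2$ with $x=\Delta\rho+aQ$. We obtain
\[
\Gamma_2(\rho)\ge KQ-a\la\nabla\rho,\nabla Q\ra+2aQ\Delta\rho-(N-1)a^2Q^2 .
\]
Now insert \eqref{eq:laprho} and $\la\nabla\rho,\nabla\Delta\rho\ra=(H'-\beta'q)Q-\beta\la\nabla\rho,\nabla q\ra$. The result is
\begin{equation}\label{eq:q}
\tfrac12\Delta q+(a+\beta)\la\nabla\rho,\nabla q\ra\ge Q\,(A_1+A_2\,q),
\end{equation}
where, by \eqref{eq:y} and \eqref{eq:chi},
\begin{align*}
A_1&=K+H'+2aH-(N-1)a^2=K+(N-1)\frac{y''}y\ge0,\\
A_2&=-\beta'-2a\beta-(N-1)a^2=(N-1)\frac{y''}y-\frac{(y^2\chi)'}{y^2}>0 .
\end{align*}
The weight $\omega:=(yW')^2$ satisfies $\omega'=2(a+\beta)\omega$. Testing \eqref{eq:q} with $\omega(\rho)q_+$ therefore gives
\[
-\frac12\int\omega|Dq_+|^2\,\d\mm\ge\int\omega\,Q\,(A_1+A_2q)\,q_+\,\d\mm .
\]
Hence $q_+=0$, and $\rho$ is $1$-Lipschitz.

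Finally, test \eqref{eq:laprho} with smooth functions of $\rho$. The measure $F:=\rho_\sharp(Q\mm)$ then satisfies $F'=HF+\chi\mu_0$ in the sense of distributions. So $F$ has a $BV$ density, and $\vartheta:=F/h$ satisfies \eqref{eq:flux}.
\end{proof}

\subsection{The main estimate}
Set $\nu:=1-2/N$ and $c_0:=(N-2)/(4N^2)$. For $T,P>0$ define
\begin{equation}\label{eq:Phi}
\Phi(T,P):=\max_{t>0}\Big(\frac12t^{N-2}T-t^NP\Big)=\frac TN\Big(\frac{(N-2)T}{2NP}\Big)^{\frac{N-2}2}.
\end{equation}
The function $\Phi$ is homogeneous of degree one, and it is an increasing function of $T/P^\nu$.

\begin{proposition}\label{prop:key}
There are $C_0,A_0\ge1$ and $k_0,\kappa_0\in(0,1/2)$, depending only on $N$ and $p$, with the following property. Let $k\le k_0$ and $b=k/C_0$, and let $\X$ be a compact $\RCD(-(N-1)b^2,N)$ space satisfying \eqref{eq:S}. Suppose that one of the following holds:
\begin{itemize}
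\item[(A)] $\kappa$ is large enough in terms of $N,p,k$;
\item[(B)] $p=2$ and $A_0k\le\kappa\le\kappa_0$.
\end{itemize}
Let $\mm(E)=1/N$, and let $\phi:\X\to[0,1]$ be Lipschitz and equal to $1$ on $E$. Let the numbers $T,L$ satisfy
\begin{equation}\label{eq:hyp}
\int|D\phi|^2\,\d\mm\le T\le\frac\Lambda{c_0},\qquad\kappa^2\int_{\X\setminus E}\phi^2\,\d\mm\le L,\qquad\frac\Lambda N-\frac L2\ge c_0\Lambda .
\end{equation}
Then
\[
\Phi\Big(T,\frac\Lambda N-\frac L2\Big)\ge\big(1-C\eta(k)-e\big)J,
\]
where $e=C(k)/\kappa$ in case {\rm(A)} and $e=0$ in case {\rm(B)}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:ext}, if $k_0$ and $\kappa_0$ are small, then $J\simeq\Lambda\simeq\kappa$ in case (A) and $J\simeq\Lambda\simeq1$ in case (B). We use the model of Section \ref{sec:reg}, with $\eps$ so small that $\bar w\le3/2$ and $\cF(\bar w)\le2\Lambda$. The constants $A_0$ and $k_0$ are fixed last, and no constant called $c$ or $C$ depends on them.

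\smallskip
\noindent\textsc{Step 1: a minimization problem.} For $w\in W^{1,2}(\X)$ with $0\le w\le\bar w$, set
\[
\sT(w):=\int|Dw|^2\,\d\mm,\qquad\sP(w):=\int\cF(w)\,\d\mm,\qquad\sV(w):=\int(2w-1)_+\,\d\mm .
\]
Note that $\mm(\{w>1\})\le\sV(w)\le2\mm(\{w>1/2\})$. By Lemma \ref{lem:f}, the function $w_0:=\bar w\phi$ satisfies
\begin{equation}\label{eq:w0}
\sT(w_0)\le T+o(1),\qquad\sP(w_0)\ge\frac\Lambda N-\frac L2-o(1).
\end{equation}
Also $\sV(w_0)\le C$. Indeed $\int\phi^2\,\d\mm\le\frac1N+\frac{2\Lambda}{N\kappa^2}$. In case (A) this is bounded. In case (B) we have $b\le\kappa$, so \eqref{eq:S} bounds $\|\phi\|_{L^{2^*}}$.

Let $v_0\ge1$ be a constant, to be chosen depending only on $N$ and $p$. Let $\mathcal W$ be the class of those $w$ as above with $\sP(w)>0$ and $\sV(w)\le v_0$. For $w\in\mathcal W$, Lemma \ref{lem:f} gives
\begin{equation}\label{eq:P}
\sP(w)+\frac{\kappa^2}2\int_{\{w\le1\}}w^2\,\d\mm\le2\Lambda\sV(w).
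\end{equation}
We claim that, if $A_0$ is large and $k_0$ is small in terms of $v_0$, then
\begin{equation}\label{eq:coerc}
\sT(w)\ge c\Lambda\,\sV(w)^\nu\qquad\forall w\in\mathcal W,
\end{equation}
with $c$ independent of $v_0$.

In case (B), \eqref{eq:S} and \eqref{eq:P} give $c\sV^\nu\le\sT+C(b/\kappa)^2\sV\le\sT+CA_0^{-2}v_0^{2/N}\sV^\nu$, and the last term can be absorbed. In case (A), \eqref{eq:P} gives $\mm(\{1/4<w\le1\})\le C\sV/\kappa$. So $\mm(\{w>1/4\})\le Cv_0$, and Lemma \ref{lem:rough} applies to the sets $\{w>\tau\}$ with $\tau>1/4$. By (F1),
\[
c\,\sV^{1-1/N}\le\int_{\{1/4<w<1/2\}}|Dw|\,\d\mm\le C\,\sT^{1/2}(\sV/\kappa)^{1/2}.
\]
This proves \eqref{eq:coerc}.

We minimize over $\mathcal W$ the functional
\[
\sR(w):=\sT(w)\,\frac{x^{-\nu/2}+x^{-3\nu/2}}2,\qquad x:=\frac{\sP(w)}{\sP(w_0)} .
\]
By \eqref{eq:w0} and \eqref{eq:P} we have $\sP(w_0)\simeq\Lambda$ and $x\le C\sV(w)$. Suppose that $\sR(w)\le\sR(w_0)\le C\Lambda$. By \eqref{eq:coerc}, the first summand gives $\sV(w)\le C$ and the second gives $x\ge c$. Hence
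\begin{equation}\label{eq:apriori}
\sV(w)\le C,\qquad\sT(w)\simeq\sP(w)\simeq\Lambda,
\end{equation}
with constants independent of $v_0$. We fix $v_0$ strictly larger than the bounds just found for $\sV(w)$ and $\sV(w_0)$. The direct method now gives a minimizer $w$. It satisfies \eqref{eq:apriori} and $\sV(w)<v_0$. Since $\sR(w)\ge\sT(w)x^{-\nu}$, it also satisfies
\begin{equation}\label{eq:upper}
\Phi(\sT(w),\sP(w))\le\Phi(\sT(w_0),\sP(w_0))\le\Phi\Big(T,\frac\Lambda N-\frac L2\Big)+o(1).
\end{equation}

\smallskip
\noindent\textsc{Step 2: rescaling.} Truncating a function to $[0,\bar w]$ does not change $\sP$ and does not increase $\sT$ or $\sV$. So $w$ is an unconstrained local minimizer of $\sR$ in $W^{1,2}(\X)$. Its Euler--Lagrange equation is
\[
-\Delta w=t^2f(w),\qquad\frac\nu4\,\frac{\sT(w)}{\sP(w)}\le t^2\le\frac{3\nu}4\,\frac{\sT(w)}{\sP(w)} .
\]
By \eqref{eq:apriori}, $1/C_0\le t\le C_0$ for some $C_0=C_0(N,p)$. This defines $C_0$.

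From now on we work in $(\X,t\sfd,t^N\mm)$, and we still write $\mm$ for its measure. This space is $\RCD(-(N-1)k^2,N)$ and satisfies \eqref{eq:S} with $k$ in place of $b$. On it $-\Delta w=f(w)$. By \eqref{eq:Phi},
\begin{equation}\label{eq:action}
\cA:=\int\tfrac12|Dw|^2-\cF(w)\,\d\mm\le\Phi(\sT(w),\sP(w)),
\end{equation}
where the right-hand side keeps its value from Step 1.

The function $w$ is not constant, by \eqref{eq:apriori}. So Proposition \ref{prop:grad} applies. Set
\[
\vartheta_*:=\vartheta(\rho_0)=\operatorname{ess\,sup}\vartheta,\qquad Y:=\int_0^1(\vartheta_*-\vartheta)h\,\d\rho\ge0 .
\]
We collect some bounds. By \eqref{eq:apriori}, $\mu((-\infty,1))\le C$ and $\int\cF(W)\,\d\mu\ge c\Lambda$. We have $\cF(W)\le-\kappa^2/4$ on $I$ and $\cF(W)\le0$ on $[1,\infty)$. Hence
\begin{equation}\label{eq:mu}
\mu((-\infty,1))\le C,\qquad\mu((-\infty,1-\eps^2])\ge c,\qquad\mu(I)\le C\Lambda/\kappa^2 .
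\end{equation}
By Lemma \ref{lem:rough}, for small $k_0$ the original space has measure greater than $v_0$. So $w<1$ somewhere, that is, $\max\rho>1$. Since $\rho$ is $1$-Lipschitz, it is bounded from below independently of $\eps$. Then \eqref{eq:y}, \eqref{eq:chi} and \eqref{eq:flux} give
\begin{equation}\label{eq:small}
\int_{-\infty}^{2\eps}\vartheta h\,\d\rho=o(1)\vartheta_*,\qquad\mu_0((-\infty,1-\eps^2])=\int_{(-\infty,1-\eps^2]}\frac h\chi\,\d\vartheta=o(1)\vartheta_* .
\end{equation}

\smallskip
\noindent\textsc{Step 3: a lower bound for the action.} We claim that
\begin{equation}\label{eq:lower}
\cA\ge\vartheta_*(J-o(1))+\Lambda Y-o(1).
\end{equation}
By the equation, $\cA=\int\frac12wf(w)-\cF(w)\,\d\mm$. The integrand vanishes on $\{w\le1\}$. Also $\int(w-1)_+f(w)\,\d\mm=\int_{\{w>1\}}|Dw|^2\,\d\mm\ge0$. From \eqref{eq:W} and \eqref{eq:flux} we get $(\vartheta hW')'=-f(W)\mu$, and so $\int_{\{w>1\}}f(w)\,\d\mm=\lambda h(1)\vartheta(1^-)$. Therefore
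\begin{equation}\label{eq:A1}
\cA\ge\frac{\lambda h(1)}2\vartheta(1^-)-\int_I\cF(W)\,\d\mu-\int_{(-\infty,1-\eps^2]}\cF(W)\,\d\mu .
\end{equation}
On $(\rho_0,1)$ we have $|\chi|\le\kappa^2/\lambda+o(1)$, by \eqref{eq:chi}. So \eqref{eq:flux} and \eqref{eq:mu} give
\[
\lambda h(1)\big(\vartheta_*-\vartheta(1^-)\big)\le\kappa^2\mu(I)+o(1).
\]
On the other hand $-\int_I\cF(W)\,\d\mu=\frac12\kappa^2\mu(I)+o(1)$. Hence the first two terms in \eqref{eq:A1} add up to at least $\frac12\lambda h(1)\vartheta_*-o(1)$. For the last term, use $\cF\le\Lambda+o(1)$ and \eqref{eq:small}:
\[
\int_{(-\infty,1-\eps^2]}\cF(W)\,\d\mu\le\Lambda\Big(\vartheta_*\int_0^1s_k^{N-1}\,\d\rho-Y\Big)+o(1)(1+\vartheta_*).
\]
This proves \eqref{eq:lower}. If $\vartheta_*\ge2$ along a sequence $\eps\to0$, the proposition follows from \eqref{eq:upper}, \eqref{eq:action} and \eqref{eq:lower}. So we may assume that $\vartheta_*\le2$. Then $Y\le C$.

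\smallskip
\noindent\textsc{Step 4: testing the Sobolev inequality.} Let $\ell\ge1$ be a constant, to be chosen depending only on $N$ and $p$. Constants $C_\ell$ may depend on it, while $c$ and $C$ do not. Set $R:=1/k$, and take $k_0$ so small that $U_\ell(R)\le U_\ell(1)/2$. Define
\[
U:=(U_\ell-U_\ell(R))_+\ \text{ on }[0,\infty),\qquad U:=U(0)\ \text{ on }(-\infty,0),
\]
and
\[
u:=U(\rho),\qquad M:=\int U^{p^*}\vartheta h\,\d\rho\le\int u^{p^*}\d\mm .
\]
We have $U(1)^{p^*}\ge c\ell^{-N}$, and $\int_0^\infty\rho^{N+1}U_\ell^{p^*}\d\rho<\infty$ because $N/(p-1)>2$. So \eqref{eq:bubble}, \eqref{eq:mu} and \eqref{eq:small} give
\begin{equation}\label{eq:M}
c\ell^{-N}\le M\le\vartheta_*S^{N/p}+C_\ell k^2+o(1).
\end{equation}

Let $G:=U|U_\ell'|^{p-1}h$ on $[0,R]$. It is non-negative and vanishes at both endpoints. Compute $G'$ using \eqref{eq:bubble}, multiply by $\vartheta$ and integrate by parts:
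\[
\int|U'|^p\vartheta h\,\d\rho=\int_0^R\Big(UU_\ell^{p^*-1}+U|U_\ell'|^{p-1}\Big(H-\frac{N-1}\rho\Big)\Big)\vartheta h\,\d\rho+\int_{(0,R)}G\,\d\vartheta .
\]
The interval $(0,2\eps)$ contributes $o(1)$ to the first integral on the right, because $|U_\ell'|^{p-1}\le C\rho$ and $|H|\le C/\eps$ there. On $(2\eps,R)$ we use
\[
UU_\ell^{p^*-1}\le U^{p^*}+p^*U_\ell(R)U_\ell^{p^*-1},\qquad H-\frac{N-1}\rho\le Ck^2\rho,\qquad h\le C\rho^{N-1}.
\]
By the decay of $U_\ell$ and \eqref{eq:eta}, each of the quantities
\[
U_\ell(R)\int_0^\infty U_\ell^{p^*-1}\rho^{N-1}\d\rho,\qquad k^2\int_0^RU_\ell|U_\ell'|^{p-1}\rho^N\d\rho,\qquad k^p\int_0^RU_\ell^p\rho^{N-1}\d\rho
\]
is at most $C_\ell\,\eta(k)$.

It remains to bound $\int G\,\d\vartheta$. On $[0,1]$, \eqref{eq:bubble} gives $G\le U_\ell(0)^{p^*}\rho h/N\le C\ell^{-N}\rho^N+o(1)$. Moreover
\[
\int_{(0,\rho_0]}\rho^N\d\vartheta=N\int_0^{\rho_0}(\vartheta_*-\vartheta)\rho^{N-1}\d\rho\le NY .
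\]
On $[\rho_0,\infty)$ we have $h\,\d\vartheta=-|\chi|\mu_0$. Putting these estimates together,
\begin{equation}\label{eq:energy}
\int(|U'|^p+k^pU^p)\vartheta h\,\d\rho\le M+C\ell^{-N}Y+C_\ell\eta(k)+o(1)-\int_{[1,R)}U|U_\ell'|^{p-1}|\chi|\,\d\mu_0 .
\end{equation}

To pass from \eqref{eq:energy} to the energy of $u$, we must account for $\mu_0$. Recall that $|\chi|\ge\kappa^2/(\kappa+H)$ on $[1,\infty)$.

In case (A) we use $|Du|\le|U'|(\rho)$. On $[1,R]$ we have $|\chi|\ge\kappa/2$, so $\mu_0([1,R])\le C(k)/\kappa$ by \eqref{eq:flux}. Together with \eqref{eq:mu} and \eqref{eq:small}, this gives $\mu_0((-\infty,R])\le C(k)/\kappa+o(1)$.

In case (B) we have $\int|Du|^2\,\d\mm=\int(U')^2\vartheta h\,\d\rho$, so only the term $k^2\int U^2\,\d\mu_0$ is left. Its part on $(-\infty,1)$ is at most $Ck^2$, by \eqref{eq:mu}. On $[1,R)$,
\[
\frac{|U_\ell'|}U\ge\frac{(N-2)\rho}{\ell^2+\rho^2}\ge\frac c{\ell^2\rho},\qquad\frac{|\chi|}\rho\ge\frac{\kappa^2}{\kappa/k+C}\ge cA_0k^2 .
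\]
If $A_0\ge C\ell^2$, it follows that $k^2U\le|U_\ell'||\chi|$. So the part on $[1,R)$ is cancelled by the last term of \eqref{eq:energy}.

In both cases, \eqref{eq:S} applied to $u$ gives
\begin{equation}\label{eq:Z}
SM^{p/p^*}\le M+Z,\qquad Z:=C\ell^{-N}Y+C_\ell\big(\eta(k)+e\big)+o(1).
\end{equation}

\smallskip
\noindent\textsc{Step 5: conclusion.} By \eqref{eq:M} we have $M^{-p/p^*}\le C\ell^{N-p}$. Hence
\[
ZM^{-p/p^*}\le C\ell^{-p}+C_\ell(\eta(k)+e)+o(1).
\]
This is at most $S/2$ if we take first $\ell$ large, then $k_0$ small, then $\kappa$ large in case (A), and finally $\eps$ small. Dividing \eqref{eq:Z} by $M^{p/p^*}$ now gives $M^{p/N}\ge S/2$. With this lower bound, the same division gives $M\ge S^{N/p}-CZ$. By \eqref{eq:M},
\[
\vartheta_*\ge1-C\ell^{-N}Y-C_\ell(\eta(k)+e)-o(1).
\]
Since $J\simeq\Lambda$, we may also require $\ell$ to satisfy $C\ell^{-N}J\le\Lambda$. This fixes $\ell$, and then $A_0$ and $k_0$. The term $\Lambda Y$ in \eqref{eq:lower} now absorbs the loss, and we obtain
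\[
\cA\ge\big(1-C\eta(k)-Ce\big)J-o(1).
\]
Combine this with \eqref{eq:action} and \eqref{eq:upper}, let $\eps\to0$, and rename the constant in $e$.
\end{proof}

\section{Necessary conditions for the Sobolev inequality}\label{sec:nec}

\subsection{From Sobolev to isoperimetry}
\begin{proof}[Proof of Theorem \ref{thm:iso}$(i)$]
By (F2) and the continuity and monotonicity of $\eta$, it suffices to show that
\[
\mathcal M_+(E)\ge\big(1-C\eta(b\,r(E))\big)\,r(E)^{N-1}
\]
for closed sets $E$ with $0<b\,r(E)\le1$. By scaling we may assume that $r(E)=1$. We may also assume that $k:=C_0b\le k_0$, since otherwise the inequality is trivial for large $C$.

Suppose that $\mathcal M_+(E)<\Pi<1$, and let $\phi:=e^{-\kappa\sfd(\cdot,E)}$. For large $\kappa$,
\[
\int|D\phi|^2\,\d\mm\le\kappa^2\int_{\X\setminus E}\phi^2\,\d\mm=2\kappa^3\int_0^\infty e^{-2\kappa s}\,\mm(\{0<\sfd(\cdot,E)<s\})\,\d s\le\frac{\kappa\Pi}2 .
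\]
Take $T=L=\kappa\Pi/2$. By Lemma \ref{lem:ext}$(a)$ and $H(1)\ge N-1$, condition \eqref{eq:hyp} holds for large $\kappa$. Indeed $T\le\Lambda$ and
\[
\lim_{\kappa\to\infty}\Big(\frac1N-\frac L{2\Lambda}\Big)\ge\frac1N-\frac1{2(N-1)}>c_0 .
\]
Apply Proposition \ref{prop:key} in case (A), divide by $\kappa/2$ and let $\kappa\to\infty$. This gives
\[
\frac{1-C\eta(k)}N\le\Phi\Big(\Pi,\frac{H(1)}N-\frac\Pi2\Big)\le\Phi\Big(\Pi,\frac{N-2}{2N}\Big)=\frac{\Pi^{N/2}}N\le\frac\Pi N .
\]
Since $\eta(k)\le C\eta(b)$, the claim follows.
\end{proof}

\subsection{From Sobolev to capacity}
\begin{proof}[Proof of Theorem \ref{thm:cap}$(i)$]
Here $p=2$. Let $u$ be Lipschitz, and set $E:=\{u\ge1\}$ and $\phi:=\min\{u_+,1\}$. We may assume that $\mm(E)>0$ and, by scaling, that $r(E)=1$. We must prove that
\begin{equation}\label{eq:goal}
\int|D\phi|^2+Cb^2\phi^2\,\d\mm\ge N-2 .
\end{equation}
If $b$ is bounded from below by a dimensional constant, the integral over $E$ already gives \eqref{eq:goal} for large $C$. So we may assume that $b$ is as small as we wish in terms of $N$.

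Let $A\ge A_0$ and $D$ be large dimensional constants, to be chosen below. Set $k:=C_0b$ and $\kappa:=Ak$. For small $b$ we are in case (B), and $\Lambda\ge(N-2)^2/4$. Suppose that \eqref{eq:goal} fails with $D\kappa^2$ in place of $Cb^2$. Then $T:=\int|D\phi|^2\,\d\mm$ and $L:=\kappa^2\int_{\X\setminus E}\phi^2\,\d\mm$ satisfy
\[
T+DL<(N-2)\zeta,\qquad\text{where }\zeta:=1-\frac{D\kappa^2}{N(N-2)}\in(0,1).
\]
If $D$ is large, \eqref{eq:hyp} holds, and also $T\le(N-2)\zeta\,(1-\frac{NL}{2\Lambda})$. Note that $T>0$: the constant function $\phi\equiv1$ is excluded by Lemma \ref{lem:rough} when $A$ is large. By the monotonicity and homogeneity of $\Phi$ and by Lemma \ref{lem:ext}$(b)$,
\[
\Phi\Big(T,\frac\Lambda N-\frac L2\Big)\le\Phi\Big((N-2)\zeta,\frac\Lambda N\Big)=\frac{N-2}N\,\zeta^{N/2}\big(1-(N-2)\xi+O(\xi^2+\kappa^2)\big).
\]
Compare this with Proposition \ref{prop:key} and the expansion of $J$ in Lemma \ref{lem:ext}$(b)$. Since $\zeta^{N/2}\le\zeta$, we find
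\[
\frac{D\kappa^2}{N(N-2)}+\frac N2\,\xi\le C\big(\eta(k)+\xi^2+\kappa^2\big),
\]
with $C$ independent of $A$ and $D$. Recall that $c\eta(\kappa)-C\kappa^2\le\xi\le C\eta(\kappa)$. Choose $D$ so large that it absorbs all the multiples of $\kappa^2$. For small $\kappa$ we are left with $\eta(Ak)\le C\eta(k)$. But $\eta(Ak)\ge A^{\min\{1,N-2\}}\eta(k)$, so this is a contradiction when $A$ is large. Hence \eqref{eq:goal} holds with the constant $DA^2C_0^2$.
\end{proof}

\section{Attainment of the best constant and examples}\label{sec:final}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:p}]
By \eqref{eq:NV}, $\alpha_p(\X)$ is attained if and only if $\Sob_p(\theta,b)$ holds for some $b$, where $\theta=\min_\X\theta_N$. Increasing $b$, we may assume that $K\ge-(N-1)b^2$. Theorem \ref{thm:cap} then gives Theorem \ref{thm:main}$(i)$.

Since $\delta_\theta\le1$, the condition $\delta_\theta(r)=O(r^p)$ is equivalent to the existence of $b$ with $\delta_\theta(r)\le(br)^p$ for all $r$. So Theorem \ref{thm:iso} gives Theorem \ref{thm:p}, and with it Theorem \ref{thm:main}$(ii)$. In $(iii)$ and $(iv)$, necessity is Theorem \ref{thm:iso}$(i)$. Sufficiency follows from Proposition \ref{prop:dini} and Theorem \ref{thm:main}$(i)$.
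\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:B} and \ref{cor:yamabe}]
The proof of Theorem \ref{thm:iso}$(ii)$ does not use the value of the curvature bound, so it gives the first inequality in Corollary \ref{cor:B}. For the second, apply Theorem \ref{thm:iso}$(i)$ with any $b>\max\{b_p,k\}$, and use $\delta_\theta\le1$ when $r>1/b$.

For Corollary \ref{cor:yamabe}, note that $\lambda_V$ is monotone in $V$. So $\lambda_V(\X)\ge\alpha_2(\X)^{-1}$ holds for some bounded $V$ if and only if it holds for some positive constant $V$. This says exactly that $\alpha_2(\X)$ is attained, and we apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Examples}
For $\gamma>0$ let
\[
y_\gamma(t):=t-\frac{t^{1+\gamma}}{2(1+\gamma)},\qquad\X_\gamma:=\big([0,1],|\cdot|,y_\gamma^{N-1}\d t\big).
\]
The function $y_\gamma$ is increasing and concave, so $\X_\gamma$ is an $\RCD(0,N)$ space. Its density is finite only at $0$, where it equals $\theta=1/(N\omega_N)$.

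\begin{proposition}\label{prop:examples}
We have $\delta_\theta(r)=\big(\frac{N-1}{2(N+\gamma)}+o(1)\big)r^\gamma$ as $r\to0$. For $N\ge4$, $\alpha_2(\X_\gamma)$ is attained if and only if $\gamma\ge2$. For $2<N<4$, it is attained if and only if $\gamma>N-2$.
\end{proposition}
\begin{proof}
Let $t$ be small and let $E$ have the measure of $[0,t]$. Either $E=[0,t]$ up to a null set, or the essential boundary of $E$ meets $[t,1)$. In both cases $\Per(E)\ge y_\gamma(t)^{N-1}$. So initial intervals are isoperimetric, and the expansion of $\delta_\theta$ is a direct computation.

Theorem \ref{thm:main} now settles every case except $N<4$, $\gamma=N-2$. In that case
\[
\psi(t):=\int_t^1y_\gamma^{1-N}\,\d s=\frac{t^{2-N}}{N-2}+\frac12\log\frac1t+O(1),\qquad\int\psi^2\,\d\mm<\infty,
\]
while $r:=r([0,t])$ satisfies $r^{2-N}=t^{2-N}+O(1)$. Fix $b$ and let $u:=\min\{\psi/\psi(t),1\}$. For small $t$,
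\[
\int|Du|^2+b^2u^2\,\d\mm\le\frac1{\psi(t)}+\frac{b^2}{\psi(t)^2}\int\psi^2\,\d\mm<(N-2)r^{N-2}.
\]
So $\Iso(\theta,b)$ fails for every $b$.
\end{proof}

In particular, for $p=2$ and $N\ne4$ the power of $r$ in Theorem \ref{thm:iso}$(i)$ cannot be improved.

\begin{remark}
Attainment can fail even when there is no boundary and every point has density one. Let $N=n\ge3$ be an integer. Extend $y_\gamma$ to a concave function $y$ on an interval $[0,l]$, smooth on $(0,l]$ and equal to $l-t$ near $l$. The metric $\d t^2+y(t)^2g_{\mathbb S^{n-1}}$ on the $n$-sphere is a limit of smooth metrics of non-negative sectional curvature. It therefore defines an $\RCD(0,n)$ space, and $\theta_n\equiv1$. The radial sets and functions used above show that $\alpha_2$ is not attained if $n\ge4$ and $\gamma<2$, or if $n=3$ and $\gamma\le1$. For $1<\gamma<2$ the metric is of class $C^{1,\gamma-1}$ and is smooth away from one point. So the Hebey--Vaugon theorem does not extend to non-negatively curved metrics of class $C^{1,\alpha}$, $\alpha<1$, in any dimension $n\ge4$.\fr
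\end{remark}

\end{document}
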